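\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\Pd}{\check{\mathbb{P}}^{2}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\ord}{ord}


\begin{document}

\title[A degree count for flat 3-webs]{A degree count for flat 3-webs on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beltr\'an, Falla Luza and Mar\'{\i}n proved that the dual web of a degree $3$ foliation is flat as soon as its curvature has no pole along the Gauss image of the inflection divisor. We give a short proof of their theorem. Along any other component of the discriminant, the order of the pole is at most one sixth of the multiplicity of the component. But the discriminant has degree $10$, while the polar divisor of a non-zero meromorphic $2$-form on the plane has degree at least $3$.

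\bigskip

\noindent{\tiny R\'ESUM\'E}.\
Beltr\'an, Falla Luza et Mar\'{\i}n ont montr\'e que le tissu dual d'un feuilletage de degr\'e $3$ est plat d\`es que sa courbure n'a pas de p\^ole le long de l'image du diviseur d'inflexion par l'application de Gauss. Nous en donnons une preuve courte, fond\'ee sur une majoration de l'ordre des p\^oles et un calcul de degr\'e.
\end{abstract}

\maketitle

\section*{Introduction}

A $3$-web is, near a general point, a triple of foliations, and its Blaschke curvature is the obstruction to turning them into three families of parallel lines. On the projective plane the curvature is a meromorphic $2$-form with poles on the discriminant, and it vanishes exactly when it has no pole. Pereira and Pirio \cite{CDQL} built on this observation, and Mar\'{\i}n and Pereira \cite{MP} applied it to webs of degree one, which are the Legendre transforms of foliations.

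The subject of this note is the main result of Beltr\'an, Falla Luza and Mar\'{\i}n \cite[Theorem~4.1]{BFM}: to decide whether the dual web of a degree $3$ foliation is flat, it is enough to examine the curvature along the image of the inflection divisor by the Gauss map. Their proof goes through the singular points of the foliation. Those of multiplicity at most two are treated case by case, mostly with the holomorphy criteria of \cite{MP}. Darboux's formula leaves room for only one point of multiplicity three. This point is handled by degenerating to a homogeneous foliation or, when the limit has a multiple curve of singularities, by computer algebra.

We do not study the singular points at all. Instead of showing one by one that the other components of the discriminant carry no pole, we show that together they cannot carry enough poles. Along each of them the multiple direction of the web is tangent to the component, and this forces the order of the pole to be at most one sixth of the multiplicity of the component. The polar divisor then has degree at most $10/6<3$, so the curvature is zero. The same count applies to $3$-webs of degree two.

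The local technique comes from \cite{MP}. There one finds the expansion of a primitive of the curvature along a curve (Lemma~2.2), the rectification of a barycenter of slopes, a notion due to \cite{CDQL} (proofs of Lemmas~2.1 and~2.4), and the use of monodromy to discard fractional powers (proof of Proposition~2.6). Two results are close to our estimate. In \cite[Lemma~4.1]{BFM} the polar part is computed for three holomorphic slopes whose differences vanish to the same order. Bedrouni \cite{Bed} has recently given holomorphy criteria along invariant curves for webs of any order; for an irreducible germ of $3$-web they exclude poles when the multiplicity is less than $6$. The lower bound $3$ for the degree of a polar divisor is used, for a single line, in \cite[Lemma~4.4]{BFM}. What we add is an estimate valid in all cases, including those in which a pole does occur, and its comparison with the degree of the discriminant. None of the results just mentioned is used in our proofs.

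Section~1 fixes the definitions. In Section~2 we show that the components of the discriminant transverse to the multiple direction come from the inflection divisor. Section~3 contains the estimate along the other components, and the theorem is deduced in Section~4. As in \cite{BFM}, foliations may have a reduced curve of singularities, so reducible webs are included.

\section{Webs, curvature and Legendre transform}

\subsection{The discriminant}

A $3$-web $\WW$ on a complex surface $S$ is given by a section $\omega$ of $\Sym^3\Omega^1_S\otimes N$, for some line bundle $N$, with isolated zeros and with discriminant not identically zero; see \cite{PiPer}. The directions of $\WW$ at a point are the roots of the binary cubic $\omega$. The discriminant of a binary cubic is an invariant of degree $4$ and weight $6$, so that of $\omega$ is a section of $N^{\otimes4}\otimes(\Omega^2_S)^{\otimes6}$. We denote by $\Delta(\WW)$ its divisor of zeros, multiplicities included. A $3$-web on $\PP$ has \textbf{degree} $d$ if $N=\OO_{\PP}(d+6)$. Since $\Omega^2_{\PP}=\OO_{\PP}(-3)$, we then have
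\begin{equation}\label{degree}
\deg\Delta(\WW)=4(d+6)-18=4d+6.
\end{equation}

At a generic point of an irreducible component $C$ of $\Delta(\WW)$, the cubic $\omega$ has exactly one multiple root, double or triple. We say that $C$ is \textbf{tangential} if this multiple direction is tangent to $C$ at the generic point, and \textbf{transverse} otherwise.

\subsection{The curvature}

Near a point outside $\Delta(\WW)$, the three foliations of $\WW$ can be defined by non-vanishing $1$-forms with $\theta_1+\theta_2+\theta_3=0$. There is a unique $1$-form $\eta$ such that $d\theta_i=\eta\wedge\theta_i$ for all $i$. The \textbf{curvature} $K(\WW)=d\eta$ does not depend on the choices made. It is a meromorphic $2$-form on $S$, holomorphic outside $\Delta(\WW)$; see \cite[\S2.2]{MP}. The web is \textbf{flat} if $K(\WW)\equiv0$.

Suppose that $\WW$ has finite slopes $\lambda_1,\lambda_2,\lambda_3$ in local coordinates $(x,y)$, and put $\lambda_{ij}=\lambda_i-\lambda_j$. We may take $\theta_i=\lambda_{jk}(dy-\lambda_i\,dx)$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Then $d\theta_i=(d\log\lambda_{jk}+\partial_y\lambda_i\,dx)\wedge\theta_i$, so $\eta=U\,dx+V\,dy$ is determined by
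\begin{equation}\label{system}
U+\lambda_iV=(\partial_x+\lambda_i\partial_y)\log\lambda_{jk}+\partial_y\lambda_i,\qquad i=1,2,3.
\end{equation}
Permuting the slopes only permutes these equations. Hence $U$ and $V$ are single-valued even when the slopes are not.

\subsection{The dual web of a foliation}\label{dual}

Let $\FF$ be a foliation of degree $3$ on $\PP$, not necessarily saturated. In generic affine coordinates it is defined by a polynomial vector field
$$X=A\,\partial_x+B\,\partial_y=P\cdot X',$$
where $P$ is a polynomial and $X'=A'\partial_x+B'\partial_y$ has isolated zeros and defines the saturation $\FF'$. We assume throughout that $\Sing(\FF)$ has no multiple components, that is, the possibly empty curve $D=\{P=0\}$ is reduced.

Let $(p,q)\in\Pd$ stand for the line $\ell=\{y=px+q\}$. The \textbf{Legendre transform} $\Leg\FF$ is the $3$-web of degree one on $\Pd$ with equation
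\begin{equation}\label{leg}
(B-pA)(x,px+q)=0,\qquad x=-\frac{dq}{dp};
\end{equation}
see \cite[\S3]{MP}. Thus a root $x$ of the cubic (\ref{leg}) gives both a point $(x,px+q)$ of tangency between $\FF$ and $\ell$, and the direction $x\,dp+dq=0$ of $\Leg\FF$ at $\ell$.

The cubic vanishes identically only if $\ell$ is contained in $D$ or invariant by $\FF'$. There are finitely many such lines, unless $\FF'$ is a pencil of lines. In that case we may take $X'=x\partial_x+y\partial_y$, and the cubic is $q\,P(x,px+q)$. We then discard the factor $q$, which changes neither the slopes nor the curvature, and regard $\Leg\FF$ as the web of degree zero given by $P(x,px+q)=0$.

\section{Inflection divisor versus transverse components}

The \textbf{inflection divisor} $I(\FF)$ has affine equation
$$A\cdot X(B)-B\cdot X(A)=0.$$
It is independent of the coordinates, and its equation vanishes identically only when $\FF'$ is a pencil of lines \cite{Per}. The \textbf{Gauss map} $\GG_\FF$ sends a point $m\notin\Sing(\FF')$ to the line tangent to $\FF'$ at $m$. By $\GG_\FF(I(\FF))$ one means the closure in $\Pd$ of the image of $I(\FF)\setminus\Sing(\FF')$.

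\begin{lemma}\label{transverse}
Every transverse component of $\Delta(\Leg\FF)$ is contained in $\GG_\FF(I(\FF))$. If $\FF'$ is a pencil of lines, there is no transverse component.
\end{lemma}

\begin{proof}
Let $C$ be a transverse component. Parametrize it near a generic point by $\ell(t)=(p(t),q(t))$, and let $m(t)=(x(t),y(t))\in\ell(t)$ be the tangency point given by the multiple root. Differentiating $y=px+q$ with respect to $t$, we get
$$\dot y-p\,\dot x=x\,\dot p+\dot q.$$
The right-hand side is non-zero because $C$ is transverse. Hence $m(t)$ describes a smooth arc, which crosses $\ell(t)$ transversally at $m(t)$.

Fix a generic $t$ and drop it from the notation. Then $m\notin\Sing(\FF')$, and either $m\notin D$ or the reduced curve $D$ coincides with our arc near $m$. In both cases $P|_\ell$ vanishes to order at most one at $m$. If $\FF'$ is a pencil, this already contradicts the choice of $m$.

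Otherwise, the restriction to $\ell$ of $f=B-pA=P\cdot(B'-pA')$ has a multiple zero at $m$. So $B'-pA'$ vanishes at $m$, which means that $\ell=\GG_\FF(m)$. Moreover $X(f)$ vanishes at $m$, since the value of $X$ at $m$ is tangent to $\ell$. Therefore
$$A\cdot X(B)-B\cdot X(A)=A\cdot X(f)-f\cdot X(A)$$
vanishes at $m$, that is, $m\in I(\FF)$. Thus the generic point of $C$ lies in $\GG_\FF(I(\FF))$.
\end{proof}

\section{The tangential case}

The following estimate is local and holds for any $3$-web.

\begin{proposition}\label{sixth}
Let $C$ be a tangential component of $\Delta(\WW)$, of multiplicity $\delta$. Then the order of the pole of $K(\WW)$ along $C$ is at most $\delta/6$.
\end{proposition}

\begin{proof}
Take coordinates $(x,y)$ centered at a generic point of $C$, such that $C=\{y=0\}$ and $\partial_y$ is not a direction of $\WW$. The slopes $\lambda_i$ are the roots of a monic cubic with holomorphic coefficients, whose discriminant $(\lambda_{12}\lambda_{13}\lambda_{23})^2$ is $y^\delta$ times a unit. They are bounded, and a loop around $C$ permutes them, so they are holomorphic functions of $(x,y^{1/6})$. Each $\lambda_{ij}$ is then a power of $y^{1/6}$ times a unit. Write $\ord f$ for the lowest exponent of $y$ in the expansion of $f$. If $f$ is $y^c$ times a unit of $\mathbb C\{x,y^{1/6}\}$, then
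\begin{equation}\label{log}
\ord(\partial_x\log f)\ge0,\qquad \ord\Big(\partial_y\log f-\frac cy\Big)>-1.
\end{equation}
Since $\lambda_{12}+\lambda_{23}=\lambda_{13}$, the least of the orders of the three differences occurs at least twice. We number the slopes so that
$$a:=\ord\lambda_{13}=\ord\lambda_{23}\ \le\ \ord\lambda_{12}=:b.$$
Then $\delta=4a+2b$, whence $b>0$ and $0\le a\le\delta/6$. We shall prove that the pole has order at most $a$.

First we arrange that
\begin{equation}\label{normal}
\ord\lambda_1\ge b.
\end{equation}
Let $\mu$ be the mean of $\lambda_1,\lambda_2$ if $a<b$, and the mean of the three slopes if $a=b$. In both cases $\ord(\lambda_1-\mu)\ge b$. The monodromy preserves orders, so it fixes $\mu$, which is therefore holomorphic in $(x,y)$. On $C$ the function $\mu$ equals the multiple slope $\lambda_1=\lambda_2$, and this is zero because $C$ is tangential. Thus $C$ is a leaf of the regular foliation $dy=\mu\,dx$, which has a first integral $\tilde y$ equal to $y$ times a unit. In the coordinates $(x,\tilde y)$ the slopes become $(\lambda_i-\mu)\,\partial_y\tilde y$. So $a$ and $b$ are unchanged and (\ref{normal}) holds. We keep the names $y$ and $\lambda_i$ for the new coordinate and slopes.

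Subtracting the third equation of (\ref{system}) from the first, and setting $r=\lambda_{23}/\lambda_{12}$, we find
\begin{equation}\label{V}
V=\frac{\partial_x\log r}{\lambda_{13}}+\frac{\lambda_1}{\lambda_{13}}\,\partial_y\log r+\partial_y\log(\lambda_{12}\lambda_{13}).
\end{equation}
We apply (\ref{log}) and (\ref{normal}) to the three terms. The first has order $\ge-a$. The second has order $>-1$: if $a<b$ because $\lambda_1/\lambda_{13}$ has positive order, and if $a=b$ because $\lambda_1/\lambda_{13}$ has order $\ge0$ and $r$ is a unit. The third is $(a+b)/y$ plus a term of order $>-1$. So $V_0=V-(a+b)/y$ has order $\ge-a$ or order $>-1$. But $V_0$ is single-valued, so only integer powers of $y$ occur in it, and in either case
$$\ord V_0\ge-a.$$

The first equation of (\ref{system}) now reads
$$U=\big(\partial_x\log\lambda_{23}-\lambda_1V_0\big)+\Big(\lambda_1\,\partial_y\log\lambda_{23}+\partial_y\lambda_1-(a+b)\frac{\lambda_1}{y}\Big).$$
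The first bracket has order $\ge0$, and the second has order $\ge b-1>-1$. Being single-valued, $U$ is holomorphic. Hence the pole of
$$K(\WW)=(\partial_xV_0-\partial_yU)\,dx\wedge dy$$
along $C$ has order at most $a\le\delta/6$.
\end{proof}

\begin{remark}
Poles do occur along tangential components, and the constant $1/6$ cannot be lowered. For the slopes $0,\ xy,\ y$, the component $\{y=0\}$ is tangential with $\delta=6$, and (\ref{system}) gives
$$K(\WW)=\frac{2x-1}{x^2(1-x)^2}\,\frac{dx\wedge dy}{y}.$$
\end{remark}

\section{Main theorem}

It remains to add up the local estimates.

\begin{proposition}\label{count}
Let $\WW$ be a $3$-web of degree $d\le2$ on the projective plane. If $K(\WW)$ has no pole along the transverse components of $\Delta(\WW)$, then $\WW$ is flat.
\end{proposition}

\begin{proof}
Suppose that $K(\WW)\not\equiv0$, and let $E$ be its polar divisor. The divisor of a non-zero meromorphic $2$-form on the plane has degree $-3$, so $\deg E\ge3$. On the other hand, every component of $E$ is a tangential component of $\Delta(\WW)$, so $6E\le\Delta(\WW)$ by Proposition~\ref{sixth}. By (\ref{degree}),
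$$18\le6\deg E\le4d+6\le14,$$
a contradiction.
\end{proof}

We can now prove the theorem of Beltr\'an, Falla Luza and Mar\'{\i}n.

\begin{theorem}[{\cite[Theorem~4.1]{BFM}}]\label{main}
Consider a degree $3$ foliation $\FF$ on $\PP$, saturated or not, whose singular set has no multiple components. The following are equivalent:
\begin{enumerate}
\item the web $\Leg\FF$ is flat;
\item the curvature $K(\Leg\FF)$ is holomorphic at the generic point of $\GG_\FF(I(\FF))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then by Lemma~\ref{transverse} the curvature has no pole along the transverse components of $\Delta(\Leg\FF)$. Since $\Leg\FF$ has degree at most one, it is flat by Proposition~\ref{count}.
\end{proof}

When $\FF'$ is a pencil of lines, so that $I(\FF)$ is not a divisor, the proof shows that $\Leg\FF$ is always flat. In the other cases condition (2) was used only along the curves contained in $\GG_\FF(I(\FF))$. In particular it is not needed for a convex foliation, that is, one whose inflection divisor consists of invariant lines.

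\begin{corollary}[{\cite[Corollary~4.2]{BFM}}]
Every saturated convex foliation of degree $3$ on $\PP$ has a flat dual web.
\end{corollary}

\begin{proof}
The Gauss map contracts each invariant line to a point, so $\GG_\FF(I(\FF))$ is finite. By Lemma~\ref{transverse} there is no transverse component, and Proposition~\ref{count} applies.
\end{proof}

\end{document}
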